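\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
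\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Real Multiplication and Mukai's Conjecture]{Real Multiplication and
the Failure of Mukai's Conjecture on Rational Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Mukai's conjecture on syzygies of adjoint line bundles is false
for rational surfaces. We construct a smooth complex rational surface $X$
with ample divisors $A$, of arbitrarily large self-intersection, such that
$K_X+5A$ does not satisfy property $N_1$. For every $p\geq0$, the same
surface carries ample divisors $A$ of arbitrarily large self-intersection
such that $K_X+(p+3)A$ is $(p+1)$-very ample but does not satisfy $N_p$.
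Hence Reider's theorem does not extend to any $N_p$ with the degree bound of
Green's theorem for curves.

The surface has a pencil of genus two curves with real multiplication by
$\Z[(1+\sqrt5)/2]$. Canonical heights provide ample classes close to the
light cone of the intersection form, and along these classes a bundle of
linear syzygies of the fibres acquires a negative quotient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $X$ be a connected smooth complex projective variety and let $L$ be a
very ample line bundle. The Koszul cohomology group $K_{p,q}(X,L)$ is the
homology of
\begin{multline*}
  \Lambda^{p+1}H^0(L)\otimes H^0(L^{q-1})\longrightarrow
  \Lambda^{p}H^0(L)\otimes H^0(L^{q})\\
  \longrightarrow\Lambda^{p-1}H^0(L)\otimes H^0(L^{q+1}).
\end{multline*}
One says that $L$ satisfies \emph{property $N_p$} if $K_{i,q}(X,L)=0$ for all
$i\leq p$ and $q\geq2$. Thus $N_0$ is projective normality, $N_1$ adds that
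the homogeneous ideal is generated by quadrics, and $N_2$ adds that the
relations among the quadrics are generated by linear ones.

Green proved that, on a smooth curve, $K+N$ satisfies $N_p$ as soon as
$\deg N\geq p+3$ \cite[Theorem~4.a.1]{Green}. Reider proved that, on a smooth
surface, $K_X+4A$ is very ample for every ample divisor $A$ \cite{Reider}.
Mukai conjectured a common extension: on a smooth surface,
\[
  K_X+(p+4)A\quad\text{satisfies $N_p$ for every ample divisor $A$.}
\]
See \cite[Section~4]{EL93} and the survey \cite{GP99}. A stronger version
allows the addition of any nef divisor. The conjecture holds when $A$ is very
ample, by Ein and Lazarsfeld \cite{EL93}, and when $A$ is globally generated,
by Bangere and Lacini \cite{BL}. For arbitrary ample $A$, there are positive
results of Butler for ruled varieties \cite{Butler}, of Pareschi for abelian
varieties \cite{Pareschi}, and of Gallego and Purnaprajna for anticanonical
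rational surfaces \cite{GP01}.

Very recently, Caucci and Park disproved the conjecture
\cite[Theorem~1.1]{CP}. They found an ample divisor $A$ on a product
$C\times E$ of curves of genus two and one such that $K+5A$ fails $N_0$. They
also indicate modifications which are of general type, or for which $N_0$
holds and $N_1$ fails \cite[Remark~2.12]{CP}. The surface $C\times E$ has
irregularity three, and their proof takes place on its Albanese variety. It
leaves open whether the conjecture holds for rational surfaces.

A related question concerns the numerical form of Reider's theorem. By
Beltrametti and Sommese \cite{BS}, if $N$ is ample, $N^2$ is large in terms
of $p$, and
\begin{equation}\label{eq:green-bound}
  N\cdot D\geq p+3\qquad\text{for every integral curve }D\subset X,
\end{equation}
then $K_X+N$ is $(p+1)$-very ample, meaning that it separates all finite
subschemes of length $p+2$. Condition \eqref{eq:green-bound} is Green's
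bound, so one may ask whether these hypotheses imply $N_p$. Criteria of this
kind were pursued by Gallego and Purnaprajna \cite{GP99,GP01}. The answer is
positive on abelian surfaces by K\"uronya and Lozovanu \cite{KL}, and on $K3$
surfaces by Agostini, K\"uronya and Lozovanu \cite{AKL}. For $p\leq2$, it
follows from \cite[Lemma~3.1]{CP} that the answer is negative on $C\times E$.
We know of no earlier counterexample for $p\geq3$, nor of one on a regular
surface.

Our theorem gives a negative answer to both questions on a single rational
surface.

\begin{theorem}\label{thm:main}
There is a smooth complex projective rational surface $X$, of Picard number
$14$, with the following properties. Let $t$ be any positive integer.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item There is an ample divisor $A$ on $X$ with $A^2>2t$ and
  \[
    \dim K_{1,2}(X,K_X+5A)\geq t.
  \]
  \item For every $p\geq0$ there is an ample divisor $A$ on $X$ with
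  $A^2>2t$ such that $K_X+(p+3)A$ is $(p+1)$-very ample and
  \[
    \dim K_{p,2}\bigl(X,K_X+(p+3)A\bigr)\geq t.
  \]
\end{enumerate}
The same statements hold on a regular surface with ample canonical class.
\end{theorem}

The rational surface is explicit. It is the double cover of
$\PP^1\times\PP^1$ given by
\begin{equation}\label{eq:surface}
  w^2=q_0\cdot(x^6+2x^4z^2+5x^2z^4+6xz^5+z^6)+q_1\cdot x^3z^3,
\end{equation}
where $(x:z)$ are coordinates on the first factor and $q_0,q_1$ are general
quadratic forms on the second.

We record the two immediate consequences.

\begin{corollary}\label{cor:mukai}
Mukai's conjecture is false for rational surfaces, and for regular surfaces
with ample canonical class.
\end{corollary}

\begin{corollary}\label{cor:reider}
Let $p\geq0$. There is no lower bound on $N^2$, even one depending on the
surface, which together with \eqref{eq:green-bound} implies that $K_X+N$
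satisfies $N_p$.
\end{corollary}

\begin{remark}
Part (a) contradicts Mukai's conjecture for $p=1$. Part (b) shows that the
coefficient $p+4$ cannot be lowered for any $p$, however large $A^2$ is, but
it does not contradict the conjecture. We do not decide whether
$K_X+(p+4)A$ always satisfies $N_p$ when $p=0$ or $p\geq2$.
\end{remark}

Here is an outline of the proof. The second projection in \eqref{eq:surface}
is a genus two fibration $f\colon X\to\PP^1$. The linear syzygies of its
fibres form vector bundles on $\PP^1$, and a sufficiently negative quotient
of one of these bundles obstructs $N_p$ on $X$. To produce such quotients we
vary $A$ among the classes of degree one on the fibres, which modulo the
fibre class are parametrized by the Mordell--Weil group. The Jacobian of the
generic fibre has an endomorphism $\tau$ with $\tau^2=\tau+1$. Along an
eigendirection of $\tau$, we find ample classes for which $A^2/(K_X\cdot A)$
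is as small as we wish. In the situation of (b), Riemann--Roch then shows
that the relevant syzygy bundle has negative degree. In the situation of (a),
we construct a quotient line bundle from a second principal polarization of
the Jacobian. Its degree is negative because $(1+\sqrt5)/2<5/3$.

Two ideas are taken from \cite{CP}: to use polarizations close to the light
cone on a family of genus two curves, and to use a line bundle on the
Jacobian which is not proportional to the theta divisor. Our family is not a
product, and heights replace the intersection theory on the Albanese variety.
The nef classes we obtain are of the kind used by Vojta \cite{Vojta}.

Section~\ref{sec:reduction} reduces the problem to a kernel bundle relative
to $f$. The surfaces are constructed in Section~\ref{sec:surfaces} and the
ample classes in Section~\ref{sec:heights}. Parts (b) and (a) of
Theorem~\ref{thm:main} are proved in Sections~\ref{sec:riemann-roch}
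and~\ref{sec:mukai}, respectively.

\section{Koszul cohomology and reduction to the relative kernel bundle}
\label{sec:reduction}

We use the same letter for a divisor and its line bundle, and write $K$ for
$K_X$.

\subsection{Higher order embeddings}

\begin{lemma}\label{lem:very-ample}
Let $A$ be an ample divisor with $A^2\geq2$ on a smooth projective surface.
Then $K+(p+3)A$ is $(p+1)$-very ample for every $p\geq0$.
\end{lemma}

\begin{proof}
The theorem of Beltrametti and Sommese \cite{BS} states that if $N$ is nef,
$N^2\geq4l+5$, and $K+N$ is not $l$-very ample, then some non-zero effective
divisor $D$ satisfies
\[
  N\cdot D-l-1\leq D^2<\tfrac12N\cdot D<l+1.
\]
Take $N=(p+3)A$ and $l=p+1$, so that $N^2\geq2(p+3)^2\geq4l+5$. The last
inequality forces $A\cdot D=1$, and the first then gives $D^2\geq1$. Since
$A^2\geq2$, this contradicts the Hodge index theorem.
\end{proof}

\subsection{The relative kernel bundle}

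Let $f\colon X\to\PP^1$ be a morphism from a smooth projective surface whose
general fibre is a connected curve of genus two, and let $F$ be the class of
a fibre. Thus $F^2=0$ and $K\cdot F=2$. Let $N$ be a divisor such that
\begin{equation}\label{eq:standing}
  N-F\text{ is ample},\qquad L:=K+N\text{ is very ample}.
\end{equation}
By Kodaira vanishing, $L$ and $L-F$ have no higher cohomology. Hence $L$ has
no higher cohomology on any fibre, and $H^0(X,L)$ surjects onto its sections
on any fibre. It follows that
\[
  V:=f_*L
\]
is a globally generated vector bundle of rank $N\cdot F+1$, whose formation
commutes with base change, and that
\begin{equation}\label{eq:degree-V}
  \deg V=\chi(X,L)-\rk V.
\end{equation}
Define the vector bundle $M$ on $X$ by
\begin{equation}\label{eq:relative-kernel}
  0\longrightarrow M\longrightarrow f^*V\longrightarrow L\longrightarrow0.
\end{equation}
We compare it with the absolute kernel bundle, as in \cite{Butler}.

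\begin{proposition}\label{prop:reduction}
Assume \eqref{eq:standing} and $N\cdot F\geq p+3$. Then
\[
  \dim K_{p,2}(X,L)\geq h^1(X,\Lambda^{p+1}M\otimes L).
\]
\end{proposition}

\begin{proof}
Let $M_L$ be the kernel of $H^0(L)\otimes\cO_X\to L$. Since $H^1(X,L)=0$,
there is a standard isomorphism \cite[Section~1]{EL93}
\begin{equation}\label{eq:koszul-kernel}
  K_{p,2}(X,L)\cong H^1(X,\Lambda^{p+1}M_L\otimes L).
\end{equation}
If $W$ denotes the kernel of the surjection $H^0(L)\otimes\cO_{\PP^1}\to V$,
then
\[
  0\longrightarrow f^*W\longrightarrow M_L\longrightarrow M\longrightarrow0
\]
is exact. Hence $\Lambda^{p+1}M_L\otimes L$ surjects onto
$\Lambda^{p+1}M\otimes L$, and the kernel has a filtration with graded pieces
\[
  f^*\Lambda^{p+1-i}W\otimes\Lambda^iM\otimes L,\qquad0\leq i\leq p.
\]
It suffices to show that $H^2$ of each piece vanishes. By the Leray spectral
sequence, this group equals
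\[
  H^1\bigl(\PP^1,\Lambda^{p+1-i}W\otimes R^1f_*(\Lambda^iM\otimes L)\bigr).
\]
On a smooth fibre $F$, the bundle $M$ restricts to the kernel bundle of
$L|_F$. This line bundle is non-special, and it satisfies $N_p$ by Green's
theorem. The analogue of \eqref{eq:koszul-kernel} on $F$ therefore gives
$H^1(F,\Lambda^iM\otimes L)=0$. Thus $R^1f_*(\Lambda^iM\otimes L)$ is a
torsion sheaf, and the displayed group is zero.
\end{proof}

\section{Genus two fibrations with real multiplication}\label{sec:surfaces}

Put $k:=\C(\PP^1)$. For a fibration $f\colon X\to\PP^1$ as above, let $C/k$
be the generic fibre and let $J$ be its Jacobian. An endomorphism of $J$ is
\emph{symmetric} if it is fixed by the Rosati involution of the canonical
principal polarization.

\begin{definition}\label{def:admissible}
We call $f$ \emph{admissible} if the following conditions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
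  \item Every fibre of $f$ is integral, and $f$ has a section $\Gamma$.
  \item We have $H^1(X,\cO_X)=0$ and $\rho(X)\geq3$.
  \item There is a symmetric endomorphism $\tau$ of $J$, defined over $k$,
  with $\tau^2=\tau+1$.
\end{enumerate}
\end{definition}

We obtain (iii) from Brumer's three-parameter family of genus two curves,
whose principally polarized Jacobians have real multiplication by
$\Z[(1+\sqrt5)/2]$ over the field generated by the parameters $b,c,d$. The
family appears in \cite{Brumer}, and a proof is given in \cite{Hashimoto}. We
only need the specialization $b=c=0$: the Jacobian of
\[
  y^2+(x^3+x+1)y=x+x^2-dx^3
\]
has a symmetric endomorphism $\tau$ over $\C(d)$ with $\tau^2=\tau+1$. After
completing the square and putting $\lambda=2-4d$, this curve becomes
\begin{equation}\label{eq:brumer}
  w^2=G(x,z)+\lambda x^3z^3,
\end{equation}
where $G:=x^6+2x^4z^2+5x^2z^4+6xz^5+z^6$.

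\begin{proposition}\label{prop:surfaces}
The surface \eqref{eq:surface} is smooth and rational, it has Picard number
$14$, and its second projection is admissible. There is also an admissible
fibration on a surface with ample canonical class.
\end{proposition}

\begin{proof}
The forms $G$ and $x^3z^3$ have no common zero. The branch curve
$q_0G+q_1x^3z^3=0$ is therefore a general member of a base point free system
of bidegree $(6,2)$. It is smooth by Bertini's theorem, and hence so is $X$.

The general fibre of the first projection is a double cover of $\PP^1$
branched at two points. Thus $X$ is a conic bundle over $\PP^1$, so it is
rational. Its canonical bundle is the pullback of $\cO(1,-1)$. This gives
$K^2=-4$ and $\rho(X)=10-K^2=14$, and (ii) follows.

The fibres of the second projection $f$ are the curves $w^2=g$, where $g$
runs through non-zero forms in the span of $G$ and $x^3z^3$. Such a curve is
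integral unless $g$ is a square. The form $x^3z^3$ is not a square. If
\[
  G+\lambda x^3z^3=(x^3+\alpha x^2z+\beta xz^2+\gamma z^3)^2,
\]
then the coefficients of $x^5z$ and $x^4z^2$ give $\alpha=0$ and $\beta=1$.
The coefficient of $x^2z^4$ is then $5$ on the left and $1$ on the right.
Hence all fibres are integral.

The discriminant of $q_0G+q_1x^3z^3$, regarded as a quadratic form on the
second factor, is a form of degree $12$ in $(x:z)$. At one of its zeros the
quadratic form is the square of a linear form $\ell$, and $w=\ell$ defines a
section of $f$. This proves (i).

The generic fibre of $f$ is a quadratic twist of \eqref{eq:brumer} with
$\lambda=q_1/q_0$. The hyperelliptic involution acts on the Jacobian as $-1$,
which commutes with $\tau$ and preserves the polarization. So $\tau$ descends
to the twist, which proves (iii).

Finally, pull back $f$ by a map $\PP^1\to\PP^1$ of degree three whose branch
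points lie under smooth fibres. The result is a smooth double cover of
$\PP^1\times\PP^1$ branched in bidegree $(6,6)$. It is regular, and its
canonical bundle is the pullback of $\cO(1,1)$, which is ample. Conditions
(i) and (iii) and the lower bound on the Picard number are preserved by base
change.
\end{proof}

For the rest of the paper, $f\colon X\to\PP^1$ is an arbitrary admissible
fibration. We shall prove statements (a) and (b) of Theorem~\ref{thm:main}
for $X$. By Proposition~\ref{prop:surfaces}, this proves the theorem.

\section{Heights and ample classes near the light cone}\label{sec:heights}

\subsection{The Mordell--Weil lattice}

Let $o\in C(k)$ be the point defined by $\Gamma$, let $j\colon C\to J$ be the
map $x\mapsto x-o$, and let $\theta$ be the class of $j(C)$. Since the fibres
are integral, restriction $\Pic X\to\Pic C$ is surjective with kernel $\Z F$.
Hence
\[
  J(k)\cong\{Y\in\Pic X:Y\cdot F=Y\cdot\Gamma=0\}.
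\]
This group is finitely generated of rank $\rho(X)-2>0$. We write $Y$, $Y_0$,
$Y_n$ for the divisor classes corresponding to elements $y$, $y_0$, $y_n$ of
$J(k)$ or $J(k)\otimes\R$.

For $x\in C(\bar k)$, let $\bar x\subset X$ be the corresponding integral
curve. If $D$ is an $\R$-divisor on $X$, then
\[
  h_D(x):=\frac{D\cdot\bar x}{F\cdot\bar x}
\]
is a Weil height for $D|_C$. Every integral curve on $X$ is either a fibre or
of the form $\bar x$. Therefore
\begin{equation}\label{eq:nef-heights}
  D\text{ is nef}\quad\Longleftrightarrow\quad
  D\cdot F\geq0\ \text{ and }\ h_D\geq0\text{ on }C(\bar k).
\end{equation}

Let $\langle\cdot,\cdot\rangle$ be the N\'eron--Tate pairing on $J(\bar k)$
associated with $\theta$, and put $\norm y^2:=\langle y,y\rangle\geq0$. The
principal polarization identifies each $\alpha\in\Z[\tau]$ with a class
$\theta_\alpha\in\NS(J_{\bar k})$, additively in $\alpha$, such that
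$\theta_1=\theta$ and
\begin{equation}\label{eq:trace-norm}
  \theta_\alpha\cdot\theta=\operatorname{Tr}\alpha,\qquad
  \theta_\alpha^2=2\operatorname{Nm}\alpha,\qquad
  \beta^*\theta_\alpha=\theta_{\alpha\beta^2}\quad(\beta\in\Z[\tau]).
\end{equation}
Here the trace and norm are those of the quadratic field. We use the
following standard facts; see \cite[Chapter~5]{Lang} and \cite{Shioda}.
\begin{enumerate}[label=\textup{(H\arabic*)}]
  \item Each $\alpha\in\Z[\tau]$ is self-adjoint for
  $\langle\cdot,\cdot\rangle$. A Weil height on $J$ for a line bundle of
  class $\theta_\alpha$ is the sum of $\frac12\langle\alpha y,y\rangle$, a
  linear function of $y$, and a bounded function. The linear function
  vanishes if the line bundle is symmetric.
  \item For $y,y'\in J(k)$ we have $Y\cdot Y'=-\langle y,y'\rangle$. For
  fixed $y$, the function $h_Y(x)+\langle y,j(x)\rangle$ is bounded on
  $C(\bar k)$.
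\end{enumerate}
By (H2) and the Hodge index theorem, the pairing is positive definite on
$J(k)\otimes\R$.

Put
\[
  \varphi:=\frac{1+\sqrt5}2,\qquad\varphi':=\frac{1-\sqrt5}2.
\]
The endomorphism $\tau$ acts on a non-zero lattice, and its minimal
polynomial is irreducible over $\mathbb Q$. So both $\varphi$ and $\varphi'$
are eigenvalues. We fix
\begin{equation}\label{eq:eigenvector}
  y_0\in J(k)\otimes\R,\qquad\tau y_0=\varphi y_0,\qquad\norm{y_0}=1.
\end{equation}

\subsection{A parabola of nef classes}

\begin{lemma}\label{lem:parabola}
There are an $\R$-divisor $D_0$ with $D_0\cdot F=1$ and a constant $c>0$ such
that
\[
  Q_s:=D_0+sY_0+\Bigl(\frac{s^2}2+c(1+s)\Bigr)F
\]
is nef for every real number $s\geq0$.
\end{lemma}

\begin{proof}
The element $e:=(\tau-\varphi')/\sqrt5$ acts on $J(\bar k)\otimes\R$ as a
self-adjoint idempotent, and $ey_0=y_0$. Hence
\[
  q(v):=\tfrac12\langle ev,v\rangle=\tfrac12\norm{ev}^2
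\]
is non-negative. By (H1), $q$ is a Weil height for a real combination of
symmetric line bundles on $J$ whose class is
$(\theta_\tau-\varphi'\theta)/\sqrt5$. By \eqref{eq:trace-norm}, its pullback
under $j$ has degree $(1-2\varphi')/\sqrt5=1$. Extend this pullback to an
$\R$-divisor $D_0$ on $X$. Then $D_0\cdot F=1$ and $h_{D_0}-q\circ j$ is
bounded.

Together with (H2), this gives a constant $c$ such that, for all
$x\in C(\bar k)$ and $s\geq0$,
\begin{align*}
  0\leq q\bigl(j(x)-sy_0\bigr)
  &=q(j(x))-s\langle y_0,j(x)\rangle+\frac{s^2}2\\
  &\leq h_{D_0}(x)+sh_{Y_0}(x)+\frac{s^2}2+c(1+s)=h_{Q_s}(x).
\end{align*}
Since $Q_s\cdot F=1$, the claim follows from \eqref{eq:nef-heights}.
\end{proof}

By (H2) we have $Q_s^2=O(s)$, whereas $K\cdot Q_s=s^2+O(s)$. We now round
these real classes to integral ample ones.

\begin{proposition}\label{prop:ample}
Let $\kappa>1$ be real and let $t\geq1$ be an integer. There are elements
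$y_n\in J(k)$ and integers $c_n$, for $n\geq1$, with
\begin{equation}\label{eq:asymptotics}
  y_n=ny_0+O(1),\qquad c_n=\frac\kappa2n^2+O(n),
\end{equation}
such that the divisors $A_n:=\Gamma+Y_n+c_nF$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item $A_n\cdot F=1$ and $A_n-tF$ is ample. In particular, $A_n$ is ample
  and $A_n^2>2t$.
  \item $A_n^2=(\kappa-1)n^2+O(n)$ and $K\cdot A_n=\kappa n^2+O(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $y_n\in J(k)$ at bounded distance from $ny_0$. The classes
\[
  H_n:=\Gamma-\kappa^{-1}D_0+(Y_n-nY_0)
\]
lie in a compact subset of the affine hyperplane
$\{H\cdot F=1-\kappa^{-1}\}$ of $\NS(X)_\R$. A class $H$ in this hyperplane
is $f$-ample, since all fibres are integral. Thus $H+t_0F$ is ample for
$t_0\gg0$. The ample cone is open and $F$ is nef, so by compactness one value
of $t_0$ works for all $H_n$. Put
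\[
  c_n:=\Bigl\lceil\frac\kappa2n^2+cn+\frac c\kappa+t_0\Bigr\rceil+t.
\]
Then $A_n-tF$ is the sum of the ample class $H_n+t_0F$, the nef class
$\kappa^{-1}Q_{\kappa n}$, and a non-negative multiple of $F$. It is
therefore ample, and $A_n^2-2t=(A_n-tF)^2>0$. This proves (i). For (ii), use
(H2) to write
\[
  A_n^2=\Gamma^2-\norm{y_n}^2+2c_n,\qquad
  K\cdot A_n=K\cdot\Gamma+K\cdot Y_n+2c_n,
\]
and apply \eqref{eq:asymptotics}.
\end{proof}

By Lemma~\ref{lem:very-ample}, the divisor $N=mA_n$ satisfies
\eqref{eq:standing} for every $m\geq3$.

\section{Fibre degree \texorpdfstring{$p+3$}{p+3}}\label{sec:riemann-roch}

When $N$ meets Green's bound exactly on the fibres, the obstruction can be
seen from an Euler characteristic. For $p=0$ it comes from the line bundle on
$\PP^1$ formed by the quadrics containing the fibres, which are quintic
curves in $\PP^3$. The next statement holds for any genus two fibration over
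$\PP^1$.

\begin{proposition}\label{prop:riemann-roch}
Assume \eqref{eq:standing} and $N\cdot F=p+3$. Then
\[
  \dim K_{p,2}(X,L)\geq\frac{p+1}2
  \Bigl(K\cdot N-N^2+2K^2-(p+8)\chi(\cO_X)+5(p+4)\Bigr).
\]
\end{proposition}

\begin{proof}
Put $r:=p+4=\rk V$, $v:=\deg V$, and $T:=\Lambda^{p+1}M\otimes L$. Taking
exterior powers in \eqref{eq:relative-kernel} gives exact sequences
\begin{equation}\label{eq:wedge}
  0\longrightarrow\Lambda^iM\longrightarrow f^*\Lambda^iV
  \longrightarrow\Lambda^{i-1}M\otimes L\longrightarrow0.
\end{equation}
The bundle $\Lambda^{p+2}M$ embeds in $M\otimes f^*V^{\otimes(p+1)}$, and
$f_*M=0$. Hence $\Lambda^{p+2}M$ has no sections, and \eqref{eq:wedge} with
$i=p+2=r-2$ gives $h^0(X,T)\geq h^0(\PP^1,\Lambda^{r-2}V)$. By
Proposition~\ref{prop:reduction},
\begin{equation}\label{eq:delta}
  \dim K_{p,2}(X,L)\geq h^0(X,T)-\chi(X,T)\geq\delta,
\end{equation}
where $\delta:=\chi(\PP^1,\Lambda^{r-2}V)-\chi(X,T)$.

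It remains to compute $\delta$. Splicing the sequences \eqref{eq:wedge} for
$i=r,r-1,r-2$ gives the resolution
\[
  0\to f^*\Lambda^rV\otimes L^{-2}\to f^*\Lambda^{r-1}V\otimes L^{-1}
  \to f^*\Lambda^{r-2}V\to T\to0.
\]
The bundle $\Lambda^iV$ has rank $\binom ri$ and degree
$\binom{r-1}{i-1}v$. For a vector bundle $W$ on $\PP^1$ and a divisor $D$ on
$X$, Riemann--Roch gives
\[
  \chi(X,f^*W\otimes D)=\rk W\cdot\chi(X,D)+\deg W\cdot(D\cdot F-1).
\]
Write $\chi_0:=\chi(\cO_X)$. Since $L\cdot F=r+1$, we obtain
\begin{align*}
  \chi(X,T)&=\tbinom r2\chi_0-r\chi(L^{-1})+\chi(L^{-2})\\
  &\qquad+\Bigl(-\tbinom{r-1}2+(r-1)(r+2)-(2r+3)\Bigr)v,\\
  \chi(\PP^1,\Lambda^{r-2}V)&=\tbinom r2+\tbinom{r-1}2v.
\end{align*}
Therefore
\[
  \delta=(7-2r)v+\tbinom r2(1-\chi_0)+r\chi(L^{-1})-\chi(L^{-2}).
\]
Now substitute $v=\chi(L)-r$ and
$\chi(L^i)=\chi_0+\frac12(i^2L^2-iK\cdot L)$. The result is
\[
  \delta=\frac{r-3}2\Bigl(3K\cdot L-L^2-(r+4)\chi_0+5r\Bigr).
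\]
Finally, $3K\cdot L-L^2=2K^2+K\cdot N-N^2$, and \eqref{eq:delta} becomes the
stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(b)}]
Choose $\kappa$ with $1<\kappa<(p+3)/(p+2)$, let $A_n$ be as in
Proposition~\ref{prop:ample}, and put $N=(p+3)A_n$. Then $A_n^2>2t$, and
$K+N$ is $(p+1)$-very ample by Lemma~\ref{lem:very-ample}. Moreover,
\[
  K\cdot N-N^2=(p+3)\bigl(p+3-(p+2)\kappa\bigr)n^2+O(n),
\]
and the leading coefficient is positive. By
Proposition~\ref{prop:riemann-roch}, $\dim K_{p,2}(X,K+N)$ tends to infinity
with $n$.
\end{proof}

\section{Fibre degree five}\label{sec:mukai}

For part (a) we take $p=1$ and $N\cdot F=5$. We first dualize the problem. We
then construct a distinguished Koszul class on the generic fibre, and
finally compute its degree over $\PP^1$.

\subsection{The dual Koszul sheaf}

For a line bundle $L$ on $X$ with $L\cdot F=7$ and $V=f_*L$, let $\cK(L)$ be
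the middle homology sheaf of the Koszul complex
\begin{equation}\label{eq:dual-complex}
  \Lambda^3V\otimes f_*K\longrightarrow
  \Lambda^2V\otimes f_*(K\otimes L)\longrightarrow
  V\otimes f_*(K\otimes L^2)
\end{equation}
on $\PP^1$. By the projection formula,
\begin{equation}\label{eq:twist}
  \cK(L+aF)\cong\cK(L)\otimes\cO_{\PP^1}(3a)\qquad(a\in\Z).
\end{equation}

\begin{lemma}\label{lem:duality}
Assume \eqref{eq:standing} and $N\cdot F=5$. Then
\[
  \dim K_{1,2}(X,L)\geq h^0\bigl(\PP^1,\cK(L)\otimes(\det V)^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
The bundle $M$ has rank $5$ and determinant $f^*\det V\otimes L^{-1}$. Hence
$(\Lambda^2M\otimes L)^\vee\cong\Lambda^3M\otimes f^*(\det V)^{-1}$. Serre
duality and the Leray spectral sequence give
\begin{align*}
  h^1(X,\Lambda^2M\otimes L)
  &=h^1\bigl(X,\Lambda^3M\otimes K\otimes f^*(\det V)^{-1}\bigr)\\
  &\geq h^0\bigl(\PP^1,R^1f_*(\Lambda^3M\otimes K)\otimes(\det V)^{-1}\bigr).
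\end{align*}
The kernel of the second map in \eqref{eq:dual-complex} is
$f_*(\Lambda^2M\otimes L\otimes K)$. Tensoring \eqref{eq:wedge} for $i=3$
with $K$ and pushing forward, we see that $\cK(L)$ is a subsheaf of
$R^1f_*(\Lambda^3M\otimes K)$. Now apply Proposition~\ref{prop:reduction}.
\end{proof}

\subsection{A subsheaf of the Picard bundle}

Let $C_3$ be the third symmetric product of $C$, and let $u\colon C_3\to J$
be the $\PP^1$-bundle $D\mapsto D-3o$. The divisor $H:=o+C_2$ on $C_3$ is
ample and has degree one on the fibres of $u$ \cite[Chapter~VII]{ACGH}. Thus
\[
  E:=u_*\cO_{C_3}(H)
\]
is an ample vector bundle of rank two, and $C_3=\PP(E)$. The class $H^2$ is
numerically that of the curve $2o+C$, and $H^3=1$. Hence
$c_1(E)=u_*(H^2)=\theta$ and $c_1(E)^2-c_2(E)=1$. Since $\theta^2=2$, this
gives
\[
  \ch(E)=(2,\theta,0).
\]
Put $\xi:=\theta_{\tau-1}$. By \eqref{eq:trace-norm},
\begin{equation}\label{eq:xi}
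  \xi\cdot\theta=-1,\qquad\xi^2=-2,\qquad(\theta-2\xi)^2=-2.
\end{equation}

\begin{lemma}\label{lem:subsheaf}
The bundle $E$ has an invertible subsheaf $\Xi$ of class $\xi$, defined over
$k$.
\end{lemma}

\begin{proof}
We show that there is exactly one such subsheaf over $\bar k$. As $\xi$ is
Galois invariant, the subsheaf then descends to $k$.

Fix a line bundle $\Xi_0$ of class $\xi$ and put $E':=E\otimes\Xi_0^{-1}$. By
\eqref{eq:xi},
\[
  \ch(E')=(2,\theta-2\xi,-1).
\]
A line bundle of class $\xi$ has negative degree on a general translate of
$j(C)$, so it receives no non-zero map from the ample bundle $E$. By Serre
duality, $H^2(E'\otimes P)=0$ for all $P\in\Pic^0(J_{\bar k})$. Suppose that
also $H^0(E'\otimes P)=0$ for all $P$. Then $h^1(E'\otimes P)=1$ for all $P$,
so the Fourier--Mukai transform of $E'$ is a shifted line bundle. On an
abelian surface this transform preserves the number
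$\ch_1^2-2\ch_0\ch_2=-\chi(\,\cdot\,,\cdot\,)$, because it is an equivalence
of derived categories \cite{Mukai}. This number is $0$ for a line bundle and
$-2+4=2$ for $E'$, a contradiction. Hence some line bundle $\Xi$ of class
$\xi$ embeds in $E$.

Next we show that every such $\Xi$ is saturated. Note first that each
non-zero nef integral class $D$ on $J_{\bar k}$ satisfies $D\cdot\theta\geq2$.
Indeed, if $D\cdot\theta=1$, then $D^2=0$ by the Hodge index theorem, so $D$
is the class of an elliptic curve. The quotient of $J_{\bar k}$ by this curve
would receive a map of degree one from $C$, which is impossible.

Write the saturation of $\Xi$ as $\Xi(D)$, with $D$ effective and hence nef.
We get a map from $E$ to a line bundle of class $\theta-\xi-D$ which is
surjective outside a finite set. Since $E$ is ample, this class is positive
on every curve. Therefore
\[
  2\leq(\theta-\xi-D)\cdot\theta=3-D\cdot\theta,
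\]
which forces $D=0$.

Finally, the wedge product of two distinct saturated subsheaves of class
$\xi$ would be a non-zero section of a line bundle of class $\theta-2\xi$.
This is impossible by \eqref{eq:xi}, since effective divisors on an abelian
surface have non-negative square.
\end{proof}

\subsection{A distinguished Koszul class}

Put $L_0:=K+5\Gamma$. Since $f$ has integral fibres and a section, the line
bundles of degree zero on its fibres are parametrized by a smooth
quasi-projective scheme $\cJ\to\PP^1$ with generic fibre $J$. There is a
universal line bundle on $X\times_{\PP^1}\cJ$ which is trivial along $\Gamma$
\cite[Chapters~8 and~9]{BLR}. Let $\cL$ be its tensor product with $L_0$.
Each $y\in J(k)$ extends to a section $y\colon\PP^1\to\cJ$, along which $\cL$
pulls back to $L_0+Y$.

Let $\pi\colon X\times_{\PP^1}\cJ\to\cJ$ be the projection and put
$\cV:=\pi_*\cL$. Consider the Koszul complex
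\begin{equation}\label{eq:universal-complex}
  \Lambda^3\cV\otimes\pi_*K\longrightarrow
  \Lambda^2\cV\otimes\pi_*(K\otimes\cL)\longrightarrow
  \cV\otimes\pi_*(K\otimes\cL^2).
\end{equation}
Its terms are locally free and commute with base change, because all the line
bundles involved have constant $h^0$ on the fibres. Thus its pullback along a
section $y$ is the complex \eqref{eq:dual-complex} for $L_0+Y$. Let $\cC$ be
the cokernel of the first map in \eqref{eq:universal-complex}, and let
\[
  \partial\colon\cC\longrightarrow\cV\otimes\pi_*(K\otimes\cL^2)
\]
be induced by the second.

\begin{proposition}\label{prop:koszul-class}
There are a line bundle $\cS$ on $J$ of class $-\theta_{\tau^{-2}}$ and a map
$\iota\colon\cS\to\cC|_J$ such that $\partial\circ\iota=0$ and $\iota$ is
non-zero on the fibre over every point of $J$.
\end{proposition}

\begin{proof}
We use Voisin's description of Koszul cohomology \cite{Voisin}, in the form
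given for curves in \cite[Section~1]{EL15}. For a line bundle $R$ on $C$, let
$R^{[3]}$ be the tautological bundle on $C_3$, whose fibre at a divisor $D$
is $H^0(R|_D)$, and put $\Delta_R:=\det R^{[3]}$. Then
$H^0(\Delta_R)=\Lambda^3H^0(R)$, and $H^0(K_C^{[3]}\otimes\Delta_R)$ is the
kernel of
\[
  \Lambda^2H^0(R)\otimes H^0(K_C\otimes R)\longrightarrow
  H^0(R)\otimes H^0(K_C\otimes R^2).
\]
Under these identifications, the evaluation map
$H^0(K_C)\otimes\Delta_R\to K_C^{[3]}\otimes\Delta_R$ induces the Koszul
differential on global sections. The identifications are obtained by pulling
back along $C\times C_2\to C_3$, and they hold equally for direct images when
$R$ varies in a family of non-special line bundles.

A non-zero section of $K_C$ cannot vanish on a divisor of degree three. So
there is an exact sequence of vector bundles
\begin{equation}\label{eq:canonical-sequence}
  0\longrightarrow H^0(K_C)\otimes\cO_{C_3}\longrightarrow K_C^{[3]}
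  \longrightarrow\Delta_{K_C}\longrightarrow0.
\end{equation}
If $\deg R=7$, then $H^1(C_3,\Delta_R)$ vanishes, being a direct summand of
$H^1(C^3,R^{\boxtimes3})=0$. Let $\Delta_\cL$ be the line bundle on
$C_3\times J$ attached to $\cL|_{C\times J}$. Tensor
\eqref{eq:canonical-sequence} with $\Delta_\cL$ and push forward to $J$. This
gives an isomorphism
\begin{equation}\label{eq:homology}
  \ker(\partial)|_J\cong\pr_{2*}(\Delta_{K_C}\otimes\Delta_\cL).
\end{equation}

In genus two, $\Delta_R$ has class $(\deg R-4)H+u^*\theta$
\cite[Chapter~VIII, Section~2]{ACGH}. Hence
$\Delta_{K_C}\otimes\Delta_{L_0}$ has class $H+2u^*\theta$. By
Lemma~\ref{lem:subsheaf}, the line bundle $\cO(H)\otimes u^*\Xi^{-1}$ has a
non-zero section $\sigma$. If $Z$ is its divisor, then
\[
  \Delta_{K_C}\otimes\Delta_{L_0}\cong\cO(Z)\otimes u^*B
\]
for a line bundle $B$ on $J$ of class
\[
  2\theta+\xi=\theta_{\tau+1}=\theta_{\tau^2}=\tau^*\theta.
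\]
As $\tau$ is an automorphism, $B$ is a principal polarization.

Let $\cP$ be the Poincar\'e bundle on $J\times J$, with the sign chosen so
that $(j\times1)^*\cP$ is the universal bundle on $C\times J$. Then
$\Delta_\cL\cong\Delta_{L_0}\otimes(u\times1)^*\cP$. Put
\[
  \cS:=\pr_{2*}(\pr_1^*B\otimes\cP).
\]
This is a line bundle with fibre $H^0(B\otimes\cP_y)$ at $y$. By
\cite[Proposition~3.11]{Mukai}, its pullback under the isogeny defined by $B$
is numerically $B^{-1}$. That isogeny is $\pm\tau^2$, so
\eqref{eq:trace-norm} shows that $\cS$ has class $-\theta_{\tau^{-2}}$.
Multiplication by $\sigma$ and the isomorphism \eqref{eq:homology} define
\[
  \iota\colon\cS\longrightarrow\pr_{2*}(\Delta_{K_C}\otimes\Delta_\cL)
  \cong\ker(\partial)|_J\subset\cC|_J.
\]

It remains to check that $\iota$ is non-zero at a point $y$. Lift the image
of a local generator of $\cS$ to a local cycle of
\eqref{eq:universal-complex}. The value of this cycle at $y$ lies in
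$H^0(K_C^{[3]}\otimes\Delta_{\cL_y})$. Its image in
$H^0(\Delta_{K_C}\otimes\Delta_{\cL_y})$ is the product of $\sigma$ with the
pullback of a non-zero section of $B\otimes\cP_y$, and is therefore non-zero.
By \eqref{eq:canonical-sequence}, boundaries have image zero. So the value at
$y$ is not a boundary, that is, it is non-zero in the fibre of $\cC$.
\end{proof}

\subsection{The degree of the class}

\begin{lemma}\label{lem:degree}
For every $y\in J(k)$, the sheaf $\cK(L_0+Y)$ contains a line bundle of
degree
\[
  -\tfrac12\langle\tau^{-2}y,y\rangle+O(\norm y+1),
\]
where the implied constant does not depend on $y$.
\end{lemma}

\begin{proof}
Since $\cJ$ is smooth, $\cS$ extends to a line bundle $\widetilde\cS$ on
$\cJ$. The map $\iota$ extends over the complement of finitely many fibres of
$\cJ\to\PP^1$. After twisting $\widetilde\cS$ by a sufficiently negative
multiple of these fibres, it extends to a map $\widetilde\cS\to\cC$ on all of
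$\cJ$. The composition with $\partial$ vanishes on $J$ and has locally free
target, so it vanishes identically.

Pull back along the section $y$. Cokernels commute with pullback, so the
kernel of $y^*\partial$ is $\cK(L_0+Y)$. We obtain a map
\[
  y^*\widetilde\cS\longrightarrow\cK(L_0+Y).
\]
By Proposition~\ref{prop:koszul-class}, it is non-zero at the generic point
of $\PP^1$, hence injective.

Write $\widetilde\cS$ as a difference of two very ample line bundles, and
take the closure of $\cJ$ in the product of $\PP^1$ with two corresponding
projective spaces. This is a projective model of $J$ over $\PP^1$ to which
$\widetilde\cS$ extends. Consequently $y\mapsto\deg y^*\widetilde\cS$ is a
Weil height for $\cS$ on $J(k)$. The estimate now follows from (H1), since a
linear function on the finite-dimensional space $J(k)\otimes\R$ is
$O(\norm y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(a)}]
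Since $\varphi<5/3$, we may choose $\kappa$ with
\[
  1<\kappa<\frac5{3\varphi}.
\]
Let $A_n$ be as in Proposition~\ref{prop:ample}, so that $A_n$ is ample and
$A_n^2>2t$. Put
\[
  L:=K+5A_n=L_0+5Y_n+5c_nF,\qquad V:=f_*L.
\]
Apply Lemma~\ref{lem:degree} with $y=5y_n$. By \eqref{eq:eigenvector},
\eqref{eq:asymptotics} and \eqref{eq:twist}, the sheaf $\cK(L)$ contains a
line bundle of degree
\[
  d_n=-\frac{25}2\varphi^{-2}n^2+\frac{15}2\kappa n^2+O(n).
\]
On the other hand, \eqref{eq:degree-V} and
Proposition~\ref{prop:ample}(ii) give
\[
  \deg V=\frac{25A_n^2+5K\cdot A_n}2+O(1)
  =-\frac{25}2n^2+15\kappa n^2+O(n).
\]
Using $1-\varphi^{-2}=\varphi^{-1}$, we conclude from
Lemma~\ref{lem:duality} that
\[
  \dim K_{1,2}(X,K+5A_n)\geq d_n-\deg V+1
  =\frac52\Bigl(\frac5\varphi-3\kappa\Bigr)n^2+O(n).
\]
The leading coefficient is positive by the choice of $\kappa$. Thus the
left-hand side is at least $t$ for all large $n$.
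\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL}
D.~Agostini, A.~K\"uronya, and V.~Lozovanu,
\emph{Higher syzygies of surfaces with numerically trivial canonical bundle},
Math. Z. \textbf{293} (2019), 1071--1084.

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I},
Grundlehren Math. Wiss. \textbf{267}, Springer-Verlag, New York, 1985.

\bibitem{BL}
P.~Bangere and J.~Lacini,
\emph{Syzygies of adjoint linear series on projective varieties},
Duke Math. J. \textbf{174} (2025), no.~3, 473--499.

\bibitem{BS}
M.~C.~Beltrametti and A.~J.~Sommese,
\emph{Zero cycles and $k$-th order embeddings of smooth projective surfaces},
in \emph{Problems in the theory of surfaces and their classification},
Sympos. Math. \textbf{32}, Academic Press, London, 1991, 33--48.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud,
\emph{N\'eron models},
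Ergeb. Math. Grenzgeb. (3) \textbf{21}, Springer-Verlag, Berlin, 1990.

\bibitem{Brumer}
A.~Brumer,
\emph{The rank of $J_0(N)$},
Ast\'erisque \textbf{228} (1995), 41--68.

\bibitem{Butler}
D.~C.~Butler,
\emph{Normal generation of vector bundles over a curve},
J. Differential Geom. \textbf{39} (1994), 1--34.

\bibitem{CP}
F.~Caucci and J.~Park,
\emph{Counterexamples to Mukai's conjecture on syzygies of algebraic
varieties},
arXiv:2612.39869, 2026.

\bibitem{EL93}
L.~Ein and R.~Lazarsfeld,
\emph{Syzygies and Koszul cohomology of smooth projective varieties of
arbitrary dimension},
Invent. Math. \textbf{111} (1993), no.~1, 51--67.

\bibitem{EL15}
L.~Ein and R.~Lazarsfeld,
\emph{The gonality conjecture on syzygies of algebraic curves of large
degree},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 301--313.

\bibitem{GP99}
F.~J.~Gallego and B.~P.~Purnaprajna,
\emph{Syzygies of projective surfaces: an overview},
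J. Ramanujan Math. Soc. \textbf{14} (1999), no.~1, 65--93.

\bibitem{GP01}
F.~J.~Gallego and B.~P.~Purnaprajna,
\emph{Some results on rational surfaces and Fano varieties},
J. Reine Angew. Math. \textbf{538} (2001), 25--55.

\bibitem{Green}
M.~L.~Green,
\emph{Koszul cohomology and the geometry of projective varieties},
J. Differential Geom. \textbf{19} (1984), no.~1, 125--171.

\bibitem{Hashimoto}
K.~Hashimoto,
\emph{On Brumer's family of RM-curves of genus two},
Tohoku Math. J. (2) \textbf{52} (2000), no.~4, 475--488.

\bibitem{KL}
A.~K\"uronya and V.~Lozovanu,
\emph{A Reider-type theorem for higher syzygies on abelian surfaces},
Algebr. Geom. \textbf{6} (2019), no.~5, 548--570.

\bibitem{Lang}
S.~Lang,
\emph{Fundamentals of Diophantine geometry},
Springer-Verlag, New York, 1983.

\bibitem{Mukai}
S.~Mukai,
\emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard
sheaves},
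Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{Pareschi}
G.~Pareschi,
\emph{Syzygies of abelian varieties},
J. Amer. Math. Soc. \textbf{13} (2000), 651--664.

\bibitem{Reider}
I.~Reider,
\emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces},
Ann. of Math. (2) \textbf{127} (1988), no.~2, 309--316.

\bibitem{Shioda}
T.~Shioda,
\emph{Mordell--Weil lattices for higher genus fibration over a curve},
in \emph{New trends in algebraic geometry},
London Math. Soc. Lecture Note Ser. \textbf{264},
Cambridge Univ. Press, Cambridge, 1999, 359--373.

\bibitem{Voisin}
C.~Voisin,
\emph{Green's generic syzygy conjecture for curves of even genus lying on a
$K3$ surface},
J. Eur. Math. Soc. \textbf{4} (2002), no.~4, 363--404.

\bibitem{Vojta}
P.~Vojta,
\emph{Mordell's conjecture over function fields},
Invent. Math. \textbf{98} (1989), no.~1, 115--138.

\end{thebibliography}
\end{document}
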